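\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ld}{\Lambda^\dagger}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\be}{\mathbf e}
\newcommand{\CA}{\mathcal A}
\newcommand{\GV}{\mathfrak V}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal lower bound on the density of states]{The optimal remainder in the lower bound on the density of states of periodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

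\begin{abstract}
For $-\Delta+V$ in $\R^d$ with a smooth periodic potential, we bound the density of states from below by the formal derivative of the high-energy expansion of the integrated density of states. The remainder is $O(\la^{-\infty})$ if $d=2$ and $o(\la^{-1/2})$ if $d\geqslant3$. In every dimension $d\geqslant3$ the exponent $-1/2$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Consider $H=-\Delta+V$ in $L_2(\R^d)$, $d\geqslant2$, where $V$ is real, periodic and infinitely smooth. Its \emph{integrated density of states (IDS)} $N(\la)$ is the number of Dirichlet eigenvalues below $\la$ per unit volume, in the limit of large cubes. Parnovski and Shterenberg \cite{PS09,PS12} proved that
\begin{equation}\label{expansion}
N(\la)\sim\sum_{j=0}^\infty e_j\la^{d/2-j},\qquad\la\to\infty,
\end{equation}
where the first term is the IDS of $-\Delta$.

The function $N$ is absolutely continuous (see \cite{T,K}), and our subject is the \emph{density of states (DOS)} $g:=dN/d\la$. Inequalities for $g$ are meant almost everywhere. Formula \eqref{expansion} gives no pointwise information on $g$, because it does not resolve intervals of length $O(\la^{-\infty})$. Morozov, Parnovski and Pchelintseva \cite{MPP} showed that
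\begin{equation}\label{old}
g(\la)\geqslant\tfrac d2e_0\la^{d/2-1}-o(\la^{d/2-1}).
\end{equation}
This is a quantitative form of the Bethe--Sommerfeld conjecture, which was proved in \cite{P}. We know of no published improvement of \eqref{old}. Ivrii \cite[Section~3.3]{I} asks whether complete expansions such as \eqref{expansion} can be differentiated. The natural guess is that \eqref{old} remains true with any number of terms of the differentiated series and a correspondingly small remainder.

We show that this guess is right for $d=2$ and wrong for every $d\geqslant3$, and we find the order at which it breaks down. Let
\begin{equation}\label{G}
G(\la):=\sum_{0\leqslant j<d/2}(d/2-j)e_j\la^{d/2-j-1}
\end{equation}
be the derivative of the growing part of \eqref{expansion}. We prove that
\begin{align}
g(\la)&\geqslant G(\la)-o(\la^{-1/2}),&&d\geqslant2,\label{new}\\
g(\la)&\geqslant(4\pi)^{-1}-O(\la^{-\infty}),&&d=2.\label{new2}
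\end{align}
Thus the relative error $o(1)$ in \eqref{old} becomes $o(\la^{-(d-1)/2})$. For example, if $d=3$ and $\overline V$ is the mean of $V$, then
\[
g(\la)\geqslant\frac{\la^{1/2}}{4\pi^2}-\frac{\overline V+o(1)}{8\pi^2\la^{1/2}}.
\]
For each $d\geqslant3$ we also construct a smooth periodic potential for which the remainder in \eqref{new} cannot be replaced by $O(\la^{-1/2-\ep})$ with any $\ep>0$.

The proof in \cite{MPP} discards the resonance zones, which we cannot afford to do. We discard a quasi-momentum only if its Bloch waves of energy close to $\la$ involve widely different directions. The remaining quasi-momenta give a part of $g$ whose derivative is bounded by a power of $\la$ (Section~\ref{s:fibres}), so this part can be recovered from \eqref{expansion}. The discarded quasi-momenta correspond to \emph{nesting}, that is, near coincidence of the isoenergetic surface with one of its distant lattice translates. In Section~\ref{s:nest} we show that the total nested area tends to zero. The lower bounds follow in Section~\ref{s:proof}. In Sections~\ref{s:flat} and~\ref{s:sharp} we produce nesting from almost flat bands of a $(d-1)$-dimensional operator, and obtain the counterexample.

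\section{Preliminaries}

Let $\Ld$ be the lattice dual to the lattice of periods, so that $V(x)=\sum_{\theta\in\Ld}V_\theta e^{i\theta\cdot x}$. We write the fibres of the Floquet--Bloch decomposition as operators in $\ell^2(\Ld)$:
\[
(H(\xi)\psi)_\theta=(\xi+\theta)^2\psi_\theta+\sum_{n\in\Ld}V_{\theta-n}\psi_n .
\]
Here $\xi\in\mathbb C^d$ and $\xi^2=\xi\cdot\xi$ is the bilinear square. For $n\in\Ld$ the operators $H(\xi+n)$ and $H(\xi)$ are conjugate by a shift. If $P_k(I)$ denotes the spectral projection of $H(k)$, $k\in\R^d$, then
\begin{equation}\label{dN}
dN(I)=(2\pi)^{-d}\int_{\R^d/\Ld}\tr P_k(I)\,dk .
\end{equation}

Our main results are the following two theorems.

\begin{thm}\label{main}
Let $d\geqslant2$ and let $V$ be real, smooth and periodic with respect to an arbitrary lattice. Then \eqref{new} holds. In other words, as $\la\to\infty$,
\[
N(\la+\ep)-N(\la)\geqslant\int_\la^{\la+\ep}G(t)\,dt-\ep\,o(\la^{-1/2})
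\]
uniformly in $\ep>0$. If $d=2$, then $G=(4\pi)^{-1}$, and $o(\la^{-1/2})$ can be replaced by $O(\la^{-p})$ for every $p$.
\end{thm}

\begin{thm}\label{sharp}
For every $d\geqslant3$ there is a real smooth $(2\pi\Z)^d$-periodic potential such that, for all $\ep>0$ and $\la_0>0$, the set
\[
\{\la>\la_0:\ g(\la)<G(\la)-\la^{-1/2-\ep}\}
\]
has positive Lebesgue measure.
\end{thm}

The terms omitted from \eqref{G} are $O(\la^{-3/2})$, so including them would not affect Theorem~\ref{sharp}. The optimality is asserted on the scale of powers of $\la$; we do not determine the rate hidden in $o(\la^{-1/2})$.

We put $\la=\rho^2$ and always take $\rho$ large. The notation $f\ll h$ means $f=O(h)$. Constants may depend on the potential, the lattice and fixed exponents, but not on $\rho$. The closed ball of radius $R$ about the origin is $B(R)$, and $\chi_X$ is multiplication by the indicator of $X$. For $R\geqslant1$, let $H_R(\xi)$ be the compression of $H(\xi)$ to $\ell^2(\Ld\cap B(R))$; it is a matrix of size $O(R^d)$. Let $\be$ be the basis vector at $0\in\Ld$, and put
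\begin{gather*}
\nu_\xi(I):=\langle P_\xi(I)\be,\be\rangle,\qquad I_\de:=[\la-\de,\la+\de],\\
v:=1+\sum_\theta|V_\theta|(1+|\theta|)^{2d},\qquad\CA:=\{\xi\in\R^d:\ |\xi^2-\la|\leqslant v\}.
\end{gather*}
Then $\|V\|\leqslant v-1$. Since $V$ is smooth,
\begin{equation}\label{offdiag}
\|\chi_XV\chi_Y\|=O\big(\dist(X,Y)^{-\infty}\big).
\end{equation}

We quote two results.

\begin{prop}[\cite{PS12}; see \cite{KP} for the coefficients]\label{PS}
For every $J$ we have $N(\la)=\sum_{j\leqslant J}e_j\la^{d/2-j}+o(\la^{d/2-J})$. Each $e_j$ is the mean of a universal polynomial in $V$ and its derivatives. If $d$ is even, then $e_j=0$ for $j>d/2$.
\end{prop}

Let $J\geqslant d$, and let $G_J$ be the derivative of this partial sum. Then, uniformly in $0<\de\leqslant1$,
\begin{equation}\label{increment}
dN(I_\de)=2\de G_J(\la)+O\big(\de^2\la^{d/2}+\la^{d/2-J}\big).
\end{equation}
Here $G_J=G+O(\la^{-3/2})$, and $G_J=G$ for even $d$.

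The second result is a standard consequence of Cartan's estimate \cite[Lecture~11]{L}.

\begin{prop}\label{Cartan}
Let $\Pi\subset\mathbb C$ be an open rectangle, $\Pi'\subset\Pi$ a compact set, and $C>1$. There are $C',c>0$ such that every $F$ holomorphic in $\Pi$ with $\sup_\Pi|F|\leqslant C$ and $\sup_{\Pi'}|F|\geqslant1/C$ satisfies
\[
|\{y\in\R\cap\Pi':\ |F(y)|\leqslant\ep\}|\leqslant C'\ep^c,\qquad\ep>0.
\]
\end{prop}

\section{Eigenvectors and resolvents of the fibre operators}\label{s:fibres}

Our first lemma is a version of Bourgain's separation lemma \cite{B}. The telescoping of volumes in its proof is a device from Nekhoroshev theory, cf.~\cite{Po}.

\begin{lem}\label{chain}
Let $K\geqslant1$. Call $\xi_0,\dots,\xi_l\in\R^d$ a \emph{chain} if $\xi_{i+1}-\xi_i\in\Ld\cap B(K)$ and $|\xi_i^2-\xi_0^2|\leqslant K^2$ for all $i$. Every chain satisfies $|\xi_l-\xi_0|\ll K^{d+1}$.
\end{lem}

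\begin{proof}
Let $\theta_1,\dots,\theta_m$ be those steps $\xi_{i+1}-\xi_i$ which are not in the span of the earlier steps. Let $\pi_j$ be the orthogonal projection onto the span $\GV_j$ of $\theta_1,\dots,\theta_j$, with $\pi_0=0$. Put $r_j:=K+|\pi_j\xi_0|$ and $\theta_j^*:=\theta_j-\pi_{j-1}\theta_j$. If $\xi_i-\xi_0\in\GV_j$, then $|\pi_j\xi_i|^2\leqslant|\pi_j\xi_0|^2+K^2\leqslant r_j^2$. In particular, $|\xi_l-\xi_0|\leqslant2r_m$.

If the step $\theta_j$ starts at $\xi_i$, then $\xi_i-\xi_0\in\GV_{j-1}$ and $|\xi_i\cdot\theta_j|\leqslant2K^2$. Hence
\[
|\xi_0\cdot\theta_j^*|=|\xi_i\cdot\theta_j-\pi_{j-1}\xi_i\cdot\theta_j|\leqslant3Kr_{j-1},
\]
and so $r_j\leqslant4Kr_{j-1}/|\theta_j^*|$. Finally, $\prod_j|\theta_j^*|=|\theta_1\wedge\dots\wedge\theta_m|\gg1$, because the exterior powers of $\Ld$ are lattices. Thus $r_m\ll K^{m+1}$.
\end{proof}

The next lemma allows us to replace $H(\xi)$ by $H_R(\xi)$. Its proof uses a sequence of non-resonant layers, as in \cite{P}.

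\begin{lem}\label{local}
Fix $p>0$. Let $R\geqslant1$, $\xi\in\R^d$, $z\in\mathbb C$ and $|z-\xi^2|\leqslant2v$. Suppose that $\chi_{B(R)}(H(\xi)-z)\psi=a\be+f$ with $a\in\mathbb C$. Then there is a vector $\varphi$ supported in $B(R)$ such that $\varphi_0=\psi_0$ and
\[
\|(H_R(\xi)-z)\varphi-a\be\|\ll\|f\|+R^{-p}\|\psi\|.
\]
\end{lem}

\begin{proof}
We take $\varphi=\chi_X\psi$ with $0\in X\subset B(R)$. It suffices to arrange that $\|[V,\chi_X]\psi\|\ll\|f\|+R^{-p}\|\psi\|$, and we may assume that $R$ is large.

Let $K=cR^{1/(d+1)}$, and let $\mathcal C$ be the set of $\theta\in\Ld$ for which some chain leads from $\xi$ to $\xi+\theta$. If $c$ is small, then $0\in\mathcal C\subset B(R/2)$. Put $D(\theta):=\dist(\theta,\mathcal C)$, fix a large integer $J$, and define
\[
X:=\{D\leqslant K/2\},\qquad X_i:=\{|D-K/2|\leqslant iK/(4J)\}.
\]
A point $\theta\in X_J$ lies in $B(R)\setminus\mathcal C$ and is within distance $K$ of $\mathcal C$. Therefore $|(\xi+\theta)^2-\xi^2|>K^2$, and $|(\xi+\theta)^2-z|\geqslant K^2/2$. The equation for $\psi$ and \eqref{offdiag} give
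\[
\|\chi_{X_i}\psi\|\leqslant2K^{-2}\big(\|f\|+v\|\chi_{X_{i+1}}\psi\|+O(K^{-\infty})\|\psi\|\big),\qquad1\leqslant i\leqslant J.
\]
Hence $\|\chi_{X_1}\psi\|\ll\|f\|+K^{-2J}\|\psi\|$. By \eqref{offdiag} again,
\[
\|[V,\chi_X]\psi\|\leqslant2v\|\chi_{X_1}\psi\|+O(K^{-\infty})\|\psi\|.
\]
It remains to take $2J\geqslant(d+1)p$.
\end{proof}

As a first application we obtain a spectral averaging estimate, of the kind familiar for random operators \cite{CH}.

\begin{lem}\label{average}
Fix $b>0$ and let $\rho^{-b}\leqslant\de\leqslant1$. If $\xi\in\CA$, $|\om|=1$ and $\om\cdot\xi\geqslant\rho/7$, then
\[
\int_{\{|t|\leqslant1/2:\ \xi+t\om\in\CA\}}\nu_{\xi+t\om}(I_\de)\,dt\ll\de/\rho.
\]
\end{lem}

\begin{proof}
Put $z=\la+i\de$, $R=\rho/20$ and $u(t):=\im\langle(H_R(\xi+t\om)-z)^{-1}\be,\be\rangle$. For $\xi+t\om\in\CA$, apply Lemma~\ref{local} to $\psi=(H(\xi+t\om)-z)^{-1}\be$. This gives
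\[
\nu_{\xi+t\om}(I_\de)\leqslant2\de\im\psi_0=2\de\big(u(t)+O(\rho^{-\infty})\big).
\]
In the half-disc $|t|\leqslant1$, $\im t\leqslant0$ we have $\im(H_R(\xi+t\om)-z)\leqslant-\de-\rho|\im t|/7$. So $u$ is non-negative and harmonic there, and $u(-i/2)\ll1/\rho$. The harmonic measure of the half-disc at $-i/2$ has density bounded below on $[-1/2,1/2]$. Hence $\int_{-1/2}^{1/2}u\,dt\ll1/\rho$.
\end{proof}

Call $n\in\Ld$ a \emph{peak} of $\psi\in\ell^2(\Ld)\setminus\{0\}$ if
\[
|\psi_\theta|\leqslant(1+|\theta-n|)^{2d}|\psi_n|\quad\text{for all }\theta\in\Ld.
\]
For any $\theta$, a point $n$ maximising $|\psi_n|(1+|n-\theta|)^{-2d}$ is a peak, by the triangle inequality. Consequently
\begin{equation}\label{peaks}
|\psi_\theta|^2\leqslant\sum_{\text{peaks }n}(1+|\theta-n|)^{-4d}|\psi_n|^2 .
\end{equation}

Put $A:=d^2+5d+1$. Until the end of Section~\ref{s:proof} we fix a number $M\geqslant2(d+1)A$. Our substitute for the isoenergetic surface is the compact set
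\[
\Sigma:=\big\{\xi\in\CA:\ \dist(\la,\spec H_R(\xi))\leqslant C_MR^{-M}\text{ for all }R\in[1,\rho]\big\},
\]
where the constant $C_M$ is chosen so that the next lemma holds.

\begin{lem}\label{peaklemma}
If $k\in\R^d$, $H(k)\psi=\mu\psi$, $|\mu-\la|\leqslant\rho^{-M}$ and $n$ is a peak of $\psi$, then $k+n\in\Sigma$.
\end{lem}

\begin{proof}
After a shift we may assume that $n=0$ and $\psi_0=1$. The equation at $0$ gives $|k^2-\mu|\leqslant v-1$, so $k\in\CA$. Since $|\psi_\theta|\leqslant(1+|\theta|)^{2d}$, the vector $\tilde\psi:=\chi_{B(2R)}\psi$ has norm $O(R^{3d})$, and
\[
\chi_{B(R)}(H(k)-\mu)\tilde\psi=-\chi_{B(R)}V(\psi-\tilde\psi)=O(R^{-\infty}).
\]
Lemma~\ref{local} with $a=0$ and $p=M+3d$ yields $\varphi$ with $\|\varphi\|\geqslant1$ and $\|(H_R(k)-\mu)\varphi\|\ll R^{-M}$.
\end{proof}

We call $k\in\R^d$ \emph{regular} if there is a unit vector $\om$ such that $\om\cdot\xi\geqslant\rho/2$ for all $\xi\in\Sigma\cap(k+\Ld)$. The eigenvalues of $H(k)$ are allowed to be multiple. Near a regular point we have a Mourre estimate, and we exploit it by making $k$ complex; compare \cite{Ge,GN}. Put
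\[
h:=\rho^{-M-2}.
\]

\begin{lem}\label{smooth}
Let $k_0$ be regular. Let $\phi\geqslant0$ be smooth and supported in $\{|k-k_0|<h\}$, with $|\partial^\beta\phi|\ll h^{-|\beta|}$ for $|\beta|\leqslant d+2$. Then on $(\la-h,\la+h)$ the measure $m_\phi(I):=\int\phi(k)\tr P_k(I)\,dk$ has a density whose $d$-th derivative is $O(\rho^{2d+2}h^{-1})$.
\end{lem}

\begin{proof}
We may assume that $|k_0|\ll1$. Let $\om$ be the vector associated with $k_0$. For real $k$ with $|k-k_0|\leqslant h$, and for $0\leqslant s\leqslant h$, $|\re z-\la|\leqslant h$ and $0<\im z\leqslant h$, put $L:=H(k-is\om)-z$. Clearly
\begin{equation}\label{elliptic}
\|(1+\theta^2)u\|\ll\|Lu\|+\rho^2\|u\|.
\end{equation}
We claim that
\begin{equation}\label{mourre}
\|Lu\|\geqslant(s+\im z)\|u\|.
\end{equation}
It suffices to consider $\|u\|=1$ and $\|Lu\|\leqslant2h$. By \eqref{elliptic}, $\|(1+|\theta|)u\|\ll\rho$, and so $\|(H(k_0)-\la)u\|\ll\rho h$. With $P:=P_{k_0}(I_{\rho^{-M}})$ this gives $\|u-Pu\|\ll1/\rho$.

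Let $X:=\{\theta:\ \om\cdot(k_0+\theta)<\rho/4\}$. By Lemma~\ref{peaklemma}, all peaks of a normalised eigenvector $\psi$ in the range of $P$ are at distance at least $\rho/4$ from $X$. By \eqref{peaks}, $\|\chi_X\psi\|^2\ll\rho^{-3d}$. Since $\tr P\ll\rho^d$, we get $\|\chi_XP\|\ll\rho^{-d}$ and hence $\|\chi_Xu\|\ll1/\rho$. Therefore
\[
-\im\langle Lu,u\rangle=\im z+2s\sum_\theta\om\cdot(k+\theta)|u_\theta|^2\geqslant\im z+2s\big(\rho/4-O(1)\big),
\]
which proves \eqref{mourre}.

As $L$ has compact resolvent, it is invertible. By \eqref{elliptic} and \eqref{mourre}, the norm of $L^{-1}$ in the Schatten class $\mathfrak S_{d+1}$ is $O(\rho^2/s)$. Consider
\[
F(s):=\int\phi(k)\tr\big(H(k-is\om)-z\big)^{-d-1}dk,\qquad0\leqslant s\leqslant h.
\]
The trace is holomorphic in $k-is\om$. So derivatives in $s$ can be converted into derivatives in $k$ and moved onto $\phi$. This gives $|F^{(j)}(s)|\ll h^{d-j}\rho^{2d+2}s^{-d-1}$ for $j\leqslant d+2$. By Taylor's formula at $s=h$,
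\[
|F(0)|\leqslant\sum_{j=0}^{d+1}h^j|F^{(j)}(h)|+\int_0^hs^{d+1}|F^{(d+2)}(s)|\,ds\ll\rho^{2d+2}h^{-1}.
\]
Now $F(0)=\int(\mu-z)^{-d-1}dm_\phi(\mu)$. As $\im z\downarrow0$, the function $d!\,\pi^{-1}\im F(0)$ of $\re z$ converges, as a distribution, to the $d$-th derivative of $m_\phi$. The lemma follows.
\end{proof}

\section{Scarcity of nested points}\label{s:nest}

For $n\in\Ld$ with $|n|\geqslant\rho/3$, let $\Sigma_n:=\Sigma\cap(\Sigma+n)$. Let $Y_n$ be the orthogonal projection of $\Sigma_n$ onto $n^\perp$, and $|Y_n|$ its $(d-1)$-dimensional measure. Only $n$ with $\Sigma_n\neq\emptyset$ will be considered, so $|n|\leqslant3\rho$.

\begin{prop}\label{nesting}
The sum $S(\rho):=\sum_n|Y_n|$ tends to zero as $\rho\to\infty$. If $d=2$, then $S(\rho)\ll\rho^{4-cM}$, where $c>0$ does not depend on $M$.
\end{prop}

The proof occupies the rest of this section. We use the coordinates
\[
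\xi=n/2+y+\sigma n/|n|^2,\qquad y\in n^\perp,\quad\sigma\in\R,
\]
and put $E_n:=\la-|n|^2/4$ and $Q_n:=1+|E_n|^{1/2}\leqslant2\rho$. If $\xi\in\Sigma_n$, then both $\xi$ and $\xi-n$ lie in $\CA$, whence
\begin{equation}\label{range}
|\sigma|\leqslant v,\qquad|y^2-E_n|\leqslant v+1,\qquad|y|\ll Q_n.
\end{equation}
For $1\leqslant R\leqslant\rho/20$, let $T_+:=H_R(\xi)-\la$ and $T_-:=H_R(\xi-n)-\la$. Writing $\theta'$ for the projection of $\theta$ onto $n^\perp$, we have
\begin{equation}\label{T}
T_\pm=V+\diag\Big(\pm s_\theta+\frac{s_\theta^2}{|n|^2}+(y+\theta')^2-E_n\Big),\qquad s_\theta:=\sigma+n\cdot\theta.
\end{equation}
In particular,
\begin{equation}\label{mono}
1/2\leqslant\pm\partial_\sigma T_\pm\leqslant3/2\qquad\text{for }|\sigma|\leqslant2v.
\end{equation}
At a point of $\Sigma_n$, each of $T_+$ and $T_-$ has an eigenvalue of modulus at most $\eta:=C_MR^{-M}$.

\begin{lem}\label{transversal}
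There is a constant $C_1$ with the following property. Let $u\in n^\perp$ be a unit vector, and let $\tau$ satisfy one of two conditions:
\begin{itemize}
\item[(a)] $\tau\geqslant R$;
\item[(b)] $Q_n\leqslant R$ and $\tau\geqslant C_1R^5L^{-2}$, where $L\geqslant1$ is such that $1+|n\cdot\theta|\geqslant L$ for all $\theta\in\Ld\cap B(R)$ with $u\cdot\theta\neq0$.
\end{itemize}
Then $|\{y\in Y_n:\ |u\cdot y|\geqslant2\tau\}|\ll Q_n^{d-2}R^{2d-M}\tau^{-1}$.
\end{lem}

\begin{proof}
Number the eigenvalues of $T_\pm$ in increasing order. Cover the relevant part of $\Sigma_n$ by $O(R^{2d})$ pieces, according to the sign of $u\cdot y$ and the indices $i_\pm$ of eigenvalues of $T_\pm$ of modulus at most $\eta$. Consider two points $(y,\sigma)$ and $(y+tu,\sigma+\varsigma)$ of one piece, on which, say, $u\cdot y\geqslant2\tau$.

On the segment joining them, every normalised eigenvector $\psi$ of $T_\pm$ belonging to the eigenvalue with index $i_\pm$ satisfies
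\begin{equation}\label{velocity}
\Big|\sum_\theta(u\cdot\theta)|\psi_\theta|^2\Big|\leqslant\tau .
\end{equation}
This is obvious in case (a). In case (b), we have $T_\pm=\pm\diag(n\cdot\theta)+O(R^2)$ on the segment. So the eigenvalue stays $O(R^2)$, and $\sum_\theta(1+|n\cdot\theta|)^2|\psi_\theta|^2\ll R^4$. This gives \eqref{velocity} for a suitable $C_1$.

The eigenvalues are piecewise analytic on the segment. By the Hellmann--Feynman formula, \eqref{mono} and \eqref{velocity}, their increments are
\[
\pm\alpha_\pm\varsigma+\beta_\pm t,\qquad\text{where }1/2\leqslant\alpha_\pm\leqslant3/2,\quad\beta_\pm\geqslant2\tau.
\]
Both increments have modulus at most $2\eta$. Eliminating $\varsigma$, we get $|t|\leqslant3\eta/\tau$. The lemma follows from Fubini's theorem and \eqref{range}.
\end{proof}

If $Q_n$ is large, then $|y|\geqslant Q_n/2$ on $Y_n$. Apply case (a) with $R=\tau=Q_n/(40d)$ to the vectors of an orthonormal basis of $n^\perp$. We obtain
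\begin{equation}\label{Y1}
|Y_n|\ll Q_n^{3d-M}.
\end{equation}
For bounded $Q_n$ this estimate is trivial.

Next, let $R\leqslant\rho^{1/2}$ be so large that $\Ld\cap B(R)$ spans $\R^d$, and suppose that $Q_n\leqslant R$. Choose $\theta_1,\dots,\theta_{d-1}\in\Ld\cap B(R)$ successively, with $\theta_j$ minimising $|n\cdot\theta|$ outside the span of the preceding vectors. Put $L_j=L_j(n,R):=1+|n\cdot\theta_j|$. There is an orthonormal basis $u_1,\dots,u_{d-1}$ of $n^\perp$ with $u_j\perp\theta_1,\dots,\theta_{j-1}$: choose $u_{d-1}$ first, then $u_{d-2}$, and so on. Case (b) applies to $u_j$ with $\tau_j=C_1R^5L_j^{-2}+R^{-M/2}$. Adding the measure of the box $\{|u_j\cdot y|\leqslant2\tau_j\text{ for all }j\}$, we find that
\begin{equation}\label{Y2}
|Y_n|\ll R^{5d}\prod_jL_j^{-2}+R^{5d-M/2}.
\end{equation}

\begin{lem}\label{count}
For such $R$ and all $K_1,\dots,K_{d-1}\geqslant1$, the number of $n$ with $Q_n\leqslant R$ and $L_j(n,R)\leqslant K_j$ for all $j$ is $O(R^{d^2}\prod_jK_j)$.
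\end{lem}

\begin{proof}
There are $O(R^{d(d-1)})$ choices of $\theta_1,\dots,\theta_{d-1}$; fix one. The unit balls about the corresponding points $n$ have bounded overlap. They lie in a shell $||x|-2\rho|\leqslant C$ and in the set $\mathcal K:=\{|x\cdot\theta_j|\leqslant2RK_j\text{ for all }j\}$. Since $|\theta_1\wedge\dots\wedge\theta_{d-1}|\gg1$, the volume of $\mathcal K\cap B(2\rho)$ is $O(\rho R^{d-1}\prod_jK_j)$. The set $\mathcal K$ is star-shaped about $0$, so polar coordinates show that its part in the shell has volume $O(R^{d-1}\prod_jK_j)$.
\end{proof}

Let $\mathcal M(R):=\{n:\ Q_n\leqslant R,\ L_{d-1}(n,R)\leqslant R^A\}$. Since $L_1\leqslant\dots\leqslant L_{d-1}$, this set has $O(R^{d^2+Ad})$ elements.

\begin{lem}\label{tail}
For every large fixed power of two $R_0$,
\[
\limsup_{\rho\to\infty}\sum_{n\notin\mathcal M(R_0)}|Y_n|\ll R_0^{-1},
\]
with a constant independent of $R_0$.
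\end{lem}

\begin{proof}
Let $R_*$ be the power of two in $(\rho^{1/2}/2,\rho^{1/2}]$. Since $L_{d-1}(n,R_*)\leqslant1+3\rho R_*\leqslant R_*^A$, every $n\notin\mathcal M(R_*)$ has $Q_n>R_*$. By \eqref{Y1}, these $n$ contribute $O(\rho^{d+(3d-M)/2})=o(1)$.

Each remaining $n\notin\mathcal M(R_0)$ lies in $\mathcal M(2R)\setminus\mathcal M(R)$ for some power of two $R\in[R_0,R_*/2]$. If $Q_n>R$, we use \eqref{Y1}. Otherwise $L_{d-1}(n,R)>R^A$, and we use \eqref{Y2}, grouping the $n$ by the dyadic sizes $K_j$ of the $L_j$. By Lemma~\ref{count} and the choice of $A$ and $M$, the contribution of a given $R$ is
\[
\ll R^{d^2+Ad+5d-M/2}+R^{d^2+5d}\sum_{\substack{K_j\text{ dyadic}\\K_{d-1}\geqslant R^A}}\prod_jK_j^{-1}\ll R^{-1}.
\]
Summing over $R$ completes the proof.
\end{proof}

Only boundedly many $n$ are left. For them we apply Thomas's argument \cite{T} to a two-particle operator.

\begin{lem}\label{core}
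For fixed $R_0$ we have $\max_{n\in\mathcal M(R_0)}|Y_n|\to0$ as $\rho\to\infty$.
\end{lem}

\begin{proof}
Take any sequence $\rho\to\infty$ and $n=n(\rho)\in\mathcal M(R_0)$. It suffices to find a subsequence along which $|Y_n|\to0$. We may therefore assume that $\theta_1,\dots,\theta_{d-1}$ are fixed, that the projection of $n$ onto their span $\GV$ converges to some $\beta$, and that $E_n\to E$. Then $n^\perp\to\GV$, and $|n\cdot\theta|\to\infty$ for $\theta\in\Ld\setminus\GV$. For $\xi\in\GV$, let $H^\GV(\xi)$ be the compression of $H(\xi)$ to $\ell^2(\Ld\cap\GV)$.

Let $(y,\sigma)$ be a limit point of the coordinates of points of $\Sigma_n$. Fix $R$, and pass to the limit in the inequalities $\|T_\pm\psi^\pm\|\leqslant\eta$, $\|\psi^\pm\|=1$. By \eqref{T}, the limit vectors are supported in $\GV$. Hence the numbers
\[
E+\beta^2/4\mp(\sigma-\beta\cdot y)
\]
lie within $\eta$ of the spectra of the compressions of $H^\GV(y\pm\beta/2)$ to $B(R)$. Letting $R\to\infty$ and using the min-max principle, we see that they are eigenvalues of $H^\GV(y\pm\beta/2)$. Thus $y$ belongs to the closed set $Z\subset\GV$ on which
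\[
H^\GV(y+\beta/2)\otimes1+1\otimes H^\GV(y-\beta/2)-2E-\beta^2/2
\]
is not invertible.

This is an entire family of operators with compact resolvent. Choose $a\in\GV\setminus\{0\}$ with $a\cdot\theta\in\Z$ for all $\theta\in\Ld\cap\GV$. Every line in $\GV$ parallel to $a$ contains a point $y_0$ with $a\cdot y_0=1/4$. At $y=y_0+ita$, the diagonal entry of the kinetic part with index $(\theta,\tilde\theta)$ has imaginary part $2t(1/2+a\cdot(\theta+\tilde\theta))$, of modulus at least $|t|$. So the operator is invertible for $t>2v$. By the analytic Fredholm theorem, $Z$ meets the line in a discrete set. Hence $Z$ has measure zero.

The sets $Y_n$ are uniformly bounded, and eventually lie in any prescribed neighbourhood of a fixed compact part of $Z$. Since $n^\perp\to\GV$, it follows that $|Y_n|\to0$.
\end{proof}

Lemmas~\ref{tail} and~\ref{core} prove that $S(\rho)\to0$. The second assertion of Proposition~\ref{nesting} follows from \eqref{Y1} and the next lemma, since there are $O(\rho^2)$ vectors $n$. As in \cite{PS09}, the special feature of the plane is that resonances have bounded multiplicity.

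\begin{lem}
If $d=2$ and $Q_n\leqslant R:=\rho^{1/5}$, then $|Y_n|\ll R^{-cM}$, where $c>0$ depends only on $v$ and $\Ld$.
\end{lem}

\begin{proof}
Identify $n^\perp$ with $\R$, and let $20c_0$ be the minimal length of a non-zero vector of $\Ld$. By \eqref{range}, $Y_n$ is covered by $O(1)$ intervals $|y-y_0|\leqslant c_0/2$ with $y_0\in Y_n$. Fix one of them, and let
\[
\Pi:=\{y\in\mathbb C:\ |\re y-y_0|<c_0,\ |\im y|<C_2\}.
\]
The constant $C_2=C_2(v,\Ld)$ will be chosen below. Put $a_\theta^\pm(y):=(y+\theta')^2\pm n\cdot\theta-E_n$.

For $y\in\Pi$, consider the zeros $\zeta$ of $\det T_\pm(y,\mp\zeta)$ with $|\zeta|\leqslant|n|^2/4$. At such a zero, some entry of the diagonal matrix in \eqref{T} has modulus at most $v-1$. Since $|s_\theta|\leqslant|n|^2/2$, this forces $|s_\theta|\ll R^2$, and then $|\zeta-a_\theta^\pm(y)|<v$. The same holds if $V$ and the terms $s_\theta^2/|n|^2$ are multiplied by a parameter in $[0,1]$. By continuity, each connected component of the union of the discs $|\zeta-a_\theta^\pm(y)|\leqslant v$ contains as many zeros as centres, counting multiplicities.

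For each sign, join $\theta,\tilde\theta\in\Ld\cap B(R)$ by an edge if $|a_\theta^\pm-a_{\tilde\theta}^\pm|\leqslant3v$ somewhere in $\Pi$. Let $\Theta^\pm$ be the component of $0$. We claim that for large $\rho$ it has at most $m_0$ elements, where $m_0=m_0(v,\Ld)$ does not depend on $C_2$.

Any two vectors of $\Ld\cap B(R)$ with $|n\cdot\theta|\leqslant R^3$ span an area $O(R^4/\rho)=o(1)$, so all such vectors lie on one line. On this line, $n\cdot\theta=\beta\theta'$ with $\beta\in\R$, and $\theta'\in t_1\Z$ with $t_1\geqslant10c_0$. There
\[
a_\theta^\pm(y)-a_{\tilde\theta}^\pm(y)=(\theta'-\tilde\theta')(2y\pm\beta+\theta'+\tilde\theta').
\]
For an edge with $|2y_0\pm\beta+\theta'+\tilde\theta'|\leqslant3c_0$, the sum $\theta'+\tilde\theta'$ is uniquely determined. So such edges form a matching. For any other edge on the line, both $\theta'$ and $\tilde\theta'$ are within a distance $C(v,\Ld)$ of $-y_0\mp\beta/2$. Hence the components of the graph restricted to these vectors have at most $m_0(v,\Ld)$ elements. Every edge changes $n\cdot\theta$ by $O(R^2)$, so paths of length $m_0$ starting at $0$ stay in $\{|n\cdot\theta|\leqslant R^3\}$. This proves the claim.

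Throughout $\Pi$, the discs indexed by $\Theta^\pm$ are disjoint from the other discs. Label the zeros in them by $\zeta_\theta^\pm(y)$, $\theta\in\Theta^\pm$, so that $|\zeta_\theta^\pm-a_\theta^\pm|\leqslant2m_0v$. The function
\[
F(y):=\prod_{\theta\in\Theta^+}\prod_{\tilde\theta\in\Theta^-}\big(\zeta_\theta^+(y)+\zeta_{\tilde\theta}^-(y)\big)
\]
is symmetric in each group of zeros, and is therefore holomorphic in $\Pi$. Each factor differs by at most $b:=4m_0v$ from a polynomial $p=a_\theta^++a_{\tilde\theta}^-=2(y-r_1)(y-r_2)$. These polynomials have at most $2m_0^2$ roots in all. If $C_2$ is large enough, some $y_*\in y_0+i[0,C_2/2]$ is at distance at least $b$ from all these roots. Then $|p(y_*)|\geqslant2b$. Each factor has modulus at least $|p(y_*)|/2$ at $y_*$, and at most $C|p(y_*)|$ on $\Pi$. With $P_*:=\prod|p(y_*)|$ we obtain
\[
\sup_\Pi|F|\leqslant CP_*,\qquad|F(y_*)|\geqslant P_*/C,\qquad C=C(v,\Ld).
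\]

Now let $(y,\sigma)$ be a point of $\Sigma_n$ with $y\in\Pi$. By \eqref{mono}, there are real zeros $\zeta^\pm$ with $|\zeta^\pm\pm\sigma|\leqslant2\eta$. They are within $2v$ of $a_0^\pm(y)$, so they belong to the two groups just labelled. Thus one factor of $F(y)$ has modulus at most $4\eta$, and $|F(y)|\ll\eta P_*$. It remains to apply Proposition~\ref{Cartan} to $F/P_*$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

We deduce the theorem from a comparison between $g$ and its mean over a short interval.

\begin{thm}\label{short}
Let $\de:=\rho^{-3M-2d-6}$. For large $\rho$ and almost all $x\in I_\de$,
\[
g(x)\geqslant\frac{dN(I_\de)}{2\de}-C\rho^{-1}S(\rho)-C\rho^{-M}.
\]
\end{thm}

By \eqref{increment} with large $J$, the first term on the right is $G(x)+O(\la^{-3/2})$, and for $d=2$ it is $(4\pi)^{-1}+O(\rho^{-M})$. By Proposition~\ref{nesting}, the other terms are $o(\rho^{-1})$, and for $d=2$ they are $O(\rho^{3-cM}+\rho^{-M})$. Countably many intervals $I_\de$ cover a half-line, and $M$ can be arbitrarily large. So Theorem~\ref{main} follows from Theorem~\ref{short}.

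\begin{proof}[Proof of Theorem~\ref{short}]
Take a partition of unity on $\R^d/\Ld$ consisting of $O(h^{-d})$ non-negative functions, with supports of diameter less than $h$ and the derivative bounds of Lemma~\ref{smooth}. Let $\Phi$ be the sum of those functions whose supports contain a regular point. Then $0\leqslant\Phi\leqslant1$, and $\Phi=1$ at all regular points.

On $(\la-h,\la+h)$ the measure $(2\pi)^{-d}m_\Phi$ has a density $\gamma$. By \eqref{dN}, $0\leqslant\gamma\leqslant g$, so $\|\gamma\|_{L_1}\ll\rho^d$. Interpolation on this interval and Lemma~\ref{smooth} give
\[
\|\gamma'\|_\infty\ll h^{-2}\|\gamma\|_{L_1}+h^{d-1}\|\gamma^{(d)}\|_\infty\ll\rho^{2d+2}h^{-2}=\rho^{-M}\de^{-1}.
\]
Hence, for almost all $x\in I_\de$,
\begin{equation}\label{mean}
g(x)\geqslant\gamma(x)\geqslant\frac1{2\de}\int_{I_\de}\gamma-C\rho^{-M}.
\end{equation}

It remains to estimate the part of $dN(I_\de)$ that was discarded. Sum \eqref{peaks} over $\theta$ and over an orthonormal basis of eigenvectors in the range of $P_k(I_\de)$. By Lemma~\ref{peaklemma},
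\[
\tr P_k(I_\de)\ll\sum_{\xi\in\Sigma\cap(k+\Ld)}\nu_\xi(I_\de).
\]
Suppose that $k$ is not regular and $\xi\in\Sigma\cap(k+\Ld)$. Testing regularity with $\om=\xi/|\xi|$, we find $n\in\Ld$ such that $\xi-n\in\Sigma$ and $\om\cdot(\xi-n)<\rho/2$. Then $|n|\geqslant\rho/3$ and $\xi\in\Sigma_n$. Therefore
\[
dN(I_\de)-\int_{I_\de}\gamma\ll\sum_n\int_{\Sigma_n}\nu_\xi(I_\de)\,d\xi.
\]
By \eqref{range}, a line parallel to $n$ meets $\Sigma_n$ in a set of diameter $O(1/\rho)$, on which $\xi\cdot n/|n|\geqslant\rho/7$. By Lemma~\ref{average}, the right-hand side is $O(\de\rho^{-1}S(\rho))$. Together with \eqref{mean}, this proves the theorem.
\end{proof}

\section{Almost flat bands}\label{s:flat}

Let $\mathcal X_m$ be the Fr\'echet space of real smooth $(2\pi\Z)^m$-periodic functions. From now on we indicate the potential by a subscript. For each $\la$, the value $N_W(\la)$ is continuous in $W$, by the min-max principle and the continuity of $N_W$.

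We need a potential whose band functions are flat to higher and higher order. Critical points of this kind are known in physics as high-order van Hove singularities, see \cite{YF}.

\begin{prop}\label{flat}
For every $m\geqslant2$ there is $W\in\mathcal X_m$ with the following property. For each $\alpha\in(0,1)$ there are $w\in(0,\alpha)$ and $\mu\in\R$ such that
\begin{equation}\label{flatness}
|\mu|<w^{-\alpha},\qquad dN_W([\mu-w,\mu+w])>w^\alpha.
\end{equation}
\end{prop}

By decreasing $\alpha$, we see that \eqref{flatness} then holds for each fixed $\alpha$ with arbitrarily small $w$.

\begin{proof}
For fixed $\alpha$, the potentials with this property form an open set. By Baire's theorem it suffices to show that this set is dense. So fix a real trigonometric polynomial $W^0$ and an integer $s\geqslant1$; we shall approximate $W^0$ in $C^s$. An added constant only shifts $\mu$, so we assume that $W^0$ has mean zero. Fix an integer $l>3m/\alpha$ and put $J:=3(s+1)(l+1)$.

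We twice use the following consequence of the inverse function theorem.
\begin{itemize}
\item[$(*)$] Let holomorphic maps $f_R$, real at real points, converge to $f$ uniformly in a complex neighbourhood of a real point $x^*$. If $f(x^*)=0$ and $df(x^*)$ is onto, then for large $R$ the map $f_R$ has a real zero tending to $x^*$.
\end{itemize}

\emph{Step 1: choice of directions.} Let $\mathcal Tf$ be the Taylor polynomial of degree $l$ of a function $f(y)$, $y\in\R^m$, at the origin. The polynomials $\mathcal T(\Delta+\om\cdot y)^{-1}$ with $\Delta\in\R\setminus\{0\}$ and $|\om|=1$ span all polynomials of degree at most $l$, because varying $\Delta$ separates the powers $(\om\cdot y)^j$. This family is also invariant under change of sign. Hence there are finitely many pairs $(\Delta_b,\om_b)$, $1\leqslant b\leqslant B$, such that the convex hull of the corresponding polynomials is a neighbourhood of $0$. This property survives small perturbations.

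Add one more unit vector $\om_0$, and put $\Delta_0:=0$. Perturb $\om_0,\dots,\om_B$ so that they are rational and satisfy two conditions:
\begin{itemize}
\item[(i)] no two are parallel, and none is orthogonal to a frequency of $W^0$;
\item[(ii)] if $c_b\in\Z$, $\sum c_b=1$, $\sum|c_b|\leqslant2J+1$ and $|\sum c_b\om_b|=1$, then only one $c_b$ is non-zero.
\end{itemize}
This is possible because rational points are dense in the sphere, and we only have to avoid the zeros of finitely many non-trivial analytic functions on the connected manifold $(S^{m-1})^{B+1}$.

By the convex hull property, there is a vector $\tau^*$ with positive entries at which
\[
F(y,\tau):=\om_0\cdot y-\sum_{b=1}^B\frac{\tau_b^2}{\Delta_b+\om_b\cdot y}
\]
satisfies $\mathcal TF(\cdot,\tau^*)=0$. The differential of $\tau\mapsto\mathcal TF(\cdot,\tau)$ at $\tau^*$ is onto. Finally, by (i) we can choose $\theta_b\in\Z^m$ orthogonal to $\om_b$ and to no other $\om_{b'}$.

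\emph{Step 2: reduction to a finite matrix.} Let $R\to\infty$ through integers for which all $R\om_b\in\Z^m$. Put $\mu:=R^2-R^{-2/3}$ and
\[
W:=W^0+2R^{-1/3}\sum_{b=0}^Ba_b\cos(\theta_b\cdot x)+2\sum_{b=1}^Bt_b\cos\big(R(\om_b-\om_0)\cdot x\big).
\]
Let $k=\kappa/(2R)$. For the moment $a,t,\kappa$ are complex, with $|a|\ll1$ and $|t|,|\kappa|\leqslant R^{-1/3}$.

By a \emph{step} we mean any frequency occurring in the formula for $W$. Let $\mathcal S$ be the set of points that can be reached from $\mathcal C:=\{R\om_0,\dots,R\om_B\}$ in at most $J$ steps. Every $n\in\mathcal S$ has the form $Rp+\theta$, where $p=\sum c_b\om_b$ and $\theta$ belong to fixed finite sets. Put $D_n:=(n+k)^2-\mu$. Call $n$ \emph{resonant} if $p=\om_b$ and $\theta\perp\om_b$ for some $b$. For resonant $n$ we have $D_n=\theta^2+O(R^{-1/3})$. For the other points, $|D_n|\gg R$ by (ii). By (i), no frequency of $W^0$ joins two resonant points. Hence the Fourier coefficients of $W$ satisfy
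\[
|W_{n-n'}|\ll R^{-1/3}(1+|D_n|)^{1/2}(1+|D_{n'}|)^{1/2},\qquad n,n'\in\mathcal S.
\]

Consider the compression of $H_W(k)-\mu$ to $\mathcal S$. By the last estimate, a vector on $\mathcal C$ extends uniquely to a solution of the homogeneous equations at the points of $\mathcal S\setminus\mathcal C$. The extension is given by a Neumann series. For bounded data, its $i$-th term is $O((CR^{-1/3})^i)$ and is supported within $i$ steps of $\mathcal C$. The resulting Schur complement on $\mathcal C$ is
\[
\mathsf S(\kappa,a,t)=\diag\Big(R^{-2/3}+\om_b\cdot\kappa+\frac{\kappa^2}{4R^2}\Big)+Z(t)+\mathcal R(\kappa,a,t).
\]
By (ii), the only non-zero entries of $Z(t)$ are $Z_{0b}=Z_{b0}=t_b$. The remainder $\mathcal R$ is holomorphic and $O(R^{-2/3})$. For real parameters $\mathsf S$ is Hermitian.

\emph{Step 3: choice of the parameters.} At $\kappa=t=0$, points with different $p$ are not coupled, so $\mathsf S$ is diagonal. In the $b$-th diagonal entry of $\mathcal R$, all terms are $O(R^{-1})$ except the second order terms passing through $R\om_b\pm\theta_b$. Thus
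\[
R^{2/3}\mathsf S_{bb}(0,a,0)=1-2a_b^2/\theta_b^2+O(R^{-1/3}).
\]
Put $\ep:=R^{-s-1}$. By $(*)$, we can choose a real bounded $a=a(R)$ such that $\mathsf S(0,a,0)=\ep\diag(\Delta_b)$.

By Cauchy's estimates, the first derivatives of $\mathcal R$ in $\kappa$ and $t$ are $O(R^{-1/3})$ for $|\kappa|,|t|\leqslant R^{-1/3}/2$. Hence
\[
\ep^{-1}\mathsf S(\ep y,a,\ep\tau)\longrightarrow\diag(\Delta_b+\om_b\cdot y)+Z(\tau)
\]
locally uniformly in complex $(y,\tau)$. Let $F_R(y,\tau)$ be the scalar Schur complement of the left-hand side at the index $b=0$. It converges to $F$ uniformly near $(0,\tau^*)$. By $(*)$, there is a real $\tau=\tau(R)\to\tau^*$ with $\mathcal TF_R(\cdot,\tau)=0$. Then $|F_R(y,\tau)|\ll|y|^{l+1}$ for small $y$. We set $t=\ep\tau$; this gives $\|W-W^0\|_{C^s}\ll R^{-1/3}$.

\emph{Step 4: conclusion.} Let $y$ be real, $|y|\leqslant\ep$, and $k=\ep y/(2R)$. The two Schur reductions provide a bounded vector $\psi$ on $\mathcal S$, equal to $1$ at $R\om_0$. It solves the compressed equation except at that point, where the error is $\ep F_R(y,\tau)$. At the points which cannot be reached from $\mathcal C$ in fewer than $J$ steps, $\psi=O(R^{-J/3})=O(\ep^{l+1})$. Extending $\psi$ by zero, we get $\|(H_W(k)-\mu)\psi\|\ll\ep^{l+1}$.

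Thus $H_W(k)$ has an eigenvalue within $w:=\ep^l$ of $\mu$ whenever $|k|\leqslant\ep^2/(2R)$. By \eqref{dN}, $dN_W([\mu-w,\mu+w])\gg\ep^{3m}$. Also $|\mu|\ll\ep^{-2}$. Since $l\alpha>3m$, \eqref{flatness} holds for large $R$.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}\label{s:sharp}

Fix $W\in\mathcal X_{d-1}$ as in Proposition~\ref{flat}. We look for a potential of the form
\begin{equation}\label{separable}
V(x)=U(x_1)+W(x_2,\dots,x_d),\qquad U\in\mathcal X_1.
\end{equation}
Then $dN_V=dN_U*dN_W$. We first select a scale at which $dN_W$ resembles an atom, and then open a gap of matching width in the spectrum of $-d^2/dx^2+U$.

\begin{lem}\label{scale}
For each $\alpha\in(0,1)$ there are arbitrarily small $r>0$, and points $\mu$, such that $\mathfrak m(t):=dN_W([\mu-t,\mu+t])$ satisfies
\[
|\mu|\leqslant r^{-\alpha},\qquad\mathfrak m(r)\geqslant r^\alpha,\qquad\mathfrak m(t)\leqslant(t/r)^\alpha\mathfrak m(r)\quad(r\leqslant t\leqslant1).
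\]
\end{lem}

\begin{proof}
Take $w,\mu$ satisfying \eqref{flatness} with the exponent $\alpha':=\alpha/(2d)$ and with $w$ small. Let $r$ maximise $t^{-\alpha}\mathfrak m(t)$ on $[w,1]$. The maximum is at least $w^{\alpha'-\alpha}\geqslant1$, which gives the last two inequalities. Since $\mathfrak m(1)\ll w^{-(d-1)\alpha'}$, we also have $r^{-\alpha}\gg w^{-\alpha/2}$. So $r\to0$ as $w\to0$, and $|\mu|\leqslant r^{-\alpha}$ for small $w$.
\end{proof}

For $U\in\mathcal X_1$, let $E_U(\xi)$, $\xi>0$, be the band function in the extended zone scheme. It is increasing, and for $\xi\notin\frac12\Z$ the eigenvalues of $H_U(\xi)$ are $E_U(|\xi+j|)$, $j\in\Z$. The measure $dN_U$ is the image of $d\xi/\pi$ under $E_U$. Moreover, $E_0(\xi)=\xi^2$ and $|E_U-E_{\tilde U}|\leqslant\|U-\tilde U\|_\infty$.

\begin{lem}\label{gap}
Fix a real trigonometric polynomial $U^0$ and $s\geqslant1$. For small $r>0$, let $n$ be the integer part of $r^{-1/s}$, and put $U:=U^0+6r\cos nx$. There are a number $t_n=n^2/4+O(1)$ and a function $q$ on $[-1/4,1/4]$, with $q(0)=0$ and $q'=n+O(1)$, such that for $0<|\kappa|\leqslant1/4$ the quantities
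\[
X(\kappa):=E_U(n/2+\kappa)-t_n,\qquad X^0(\kappa):=E_{U^0}(n/2+\kappa)-t_n
\]
satisfy
\[
|X^0-q|\ll r^2,\qquad|X-q|\ll r^2+\frac{r^2}{r+|q|},\qquad|X|>2r.
\]
\end{lem}

\begin{proof}
Compress $H_{U^0}(n/2+\kappa)$ to the indices $|j|\leqslant n/10$. The central diagonal entry is separated from the others by $\gg n$. So there is a simple eigenvalue $\mathcal E(\kappa)=(n/2+\kappa)^2+O(1)$ with a normalised eigenvector $\be+O(1/n)$, and $\mathcal E'=n+O(1)$. Since $U^0$ has finitely many frequencies, the Neumann series shows that the entries of this vector with $|j|\geqslant n/20$ are $O(n^{-\infty})$. It is therefore an eigenvector of the whole fibre up to $O(n^{-\infty})$. By complex conjugation and reflection, there is a similar vector centred at $j=-n$, with the value $\mathcal E(-\kappa)$. The remaining eigenvalues of the fibre are at distance $\gg n$ from these two values.

Put $t_n:=\mathcal E(0)$ and $q:=\mathcal E-t_n$. Since $E_{U^0}$ and $\mathcal E$ are increasing, $X^0=q+O(n^{-\infty})$. On the span of the two vectors, the matrix of $6r\cos nx$ has zero diagonal and off-diagonal entries of modulus $\gamma=3r(1+O(1/n))$. The coupling to the orthogonal complement changes the eigenvalues by $O(r^2)$. Diagonalising the $2\times2$ matrix, we get
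\[
X=q-\Delta+\operatorname{sgn}(\kappa)\sqrt{\Delta^2+\gamma^2}+O(r^2),
\]
where $\Delta:=(q(\kappa)-q(-\kappa))/2=q(\kappa)(1+O(1/n))$. Both estimates for $X$ follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
For $j\geqslant1$, let $\mathcal O_j$ be the set of $U\in\mathcal X_1$ for which the potential \eqref{separable} satisfies
\[
dN_V(I)<\int_I\big(G_V(t)-t^{-1/2-1/j}\big)\,dt
\]
on some compact interval $I\subset(j,\infty)$. This set is open, and any $U\in\bigcap_j\mathcal O_j$ gives the required potential. By Baire's theorem, it suffices to show that $\mathcal O_j$ is dense.

Fix a real trigonometric polynomial $U^0$, then a large integer $s$, and then a small $\alpha\leqslant1/(2js)$. Take $r,\mu$ from Lemma~\ref{scale} with $r\to0$, and $n,U$ from Lemma~\ref{gap}. Then $\|U-U^0\|_{C^{s-1}}\ll1/n$ and $|\mu|\ll n^{1/2}$. We shall show that $U\in\mathcal O_j$. Let $V$ and $V^0$ correspond to $U$ and $U^0$, and put
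\[
\la:=t_n+\mu,\qquad I:=[\la-r,\la+r],\qquad f(t):=dN_W([t-r,t+r]).
\]
We have
\begin{equation}\label{difference}
\pi\big(dN_V(I)-dN_{V^0}(I)\big)=\int_0^\infty\big(f(\la-E_U(\xi))-f(\la-E_{U^0}(\xi))\big)\,d\xi.
\end{equation}

For $\xi>n/2+1/4$ both arguments of $f$ are below $-n/5$, and the integrand vanishes. For $\xi<n/2-1/4$ they lie in $[n/5,n^2]$ and differ by at most $6r$. By \eqref{increment} for $W$ with large $J$, this range contributes $O(r^2n^d)$.

By Fubini's theorem, the range $|\xi-n/2|\leqslant1/4$ contributes
\[
\int\big(\ell(\mu-\mu')-\ell^0(\mu-\mu')\big)\,dN_W(\mu'),
\]
where $\ell(t):=|\{|\kappa|\leqslant1/4:\ |X(\kappa)-t|\leqslant r\}|$, and $\ell^0$ is defined in the same way using $X^0$. Both functions vanish for $|t|>n$. For $|t|\leqslant r$, Lemma~\ref{gap} gives $\ell(t)=0$ and $\ell^0(t)\geqslant r/n$.

Let $|t|>r$. On either of the two sets defining $\ell(t)$ and $\ell^0(t)$ we have $|q-t|\ll r$, and so $r+|q|\gg|t|$. By Lemma~\ref{gap}, on their symmetric difference $||q-t|-r|\ll r^2(1+1/|t|)$. Hence
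\[
|\ell(t)-\ell^0(t)|\leqslant C_3n^{-1}r^2(1+1/|t|),
\]
where $C_3$ does not depend on $\alpha$. Furthermore, by Lemma~\ref{scale},
\[
\int_{r<|\mu-\mu'|\leqslant1}\frac{r\,dN_W(\mu')}{|\mu-\mu'|}\leqslant\mathfrak m(r)\int_1^\infty\frac{\tau^\alpha-1}{\tau^2}\,d\tau=\frac{\alpha}{1-\alpha}\,\mathfrak m(r).
\]
Choose $\alpha$ so small that $C_3\alpha/(1-\alpha)\leqslant1/2$. Since $\mathfrak m(n)\ll n^d$ and $\mathfrak m(r)\geqslant r^\alpha$, formula \eqref{difference} yields
\[
dN_V(I)\leqslant dN_{V^0}(I)-\frac{r^{1+\alpha}}{2\pi n}+O(r^2n^d).
\]

The potential $V^0$ is fixed, so \eqref{increment} gives
\[
dN_{V^0}(I)=\int_IG_{V^0}+O(rn^{-3}+r^2n^d).
\]
By Proposition~\ref{PS}, $G_V-G_{V^0}=O(rn^{C_d})$ on $I$, where $C_d$ depends only on $d$. If $s\geqslant C_d+d+3$, we conclude that
\[
\frac1{2r}\Big(dN_V(I)-\int_IG_V\Big)\leqslant-cn^{-1-s\alpha}+O(n^{-3})
\]
for some $c>0$. Here $s\alpha\leqslant1/(2j)$, whereas $t^{-1/2-1/j}\ll n^{-1-2/j}$ for $t\in I$. Thus $U\in\mathcal O_j$ once $r$ is small enough. Since $s$ is arbitrarily large, $\mathcal O_j$ is dense.
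\end{proof}

\end{document}
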